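\documentclass[reqno]{amsart}
\usepackage[american]{babel}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Kawahara--Zakharov--Kuznetsov Equation]
{Weak Solutions of the Generalized Kawahara--Zakharov--Kuznetsov Equation on a Half-Strip: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Faminskii's theorem on global existence and uniqueness of weak solutions to the generalized Kawahara--Zakharov--Kuznetsov equation on a half-strip in weighted spaces. Existence is obtained from parabolic problems on bounded rectangles, and uniqueness by averaging in time. No solvability theory for the linear dispersive problem or for its adjoint is needed. One of the original restrictions on the weight turns out to be unnecessary.
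\end{abstract}

\maketitle

\section{Introduction. Description of main results}\label{S1}

The Korteweg--de~Vries equation (KdV) has two classical extensions. The Kawahara equation \cite{Kaw} adds fifth-order dispersion, and the Zakharov--Kuznetsov equation (ZK) \cite{ZK} adds a transverse variable. Combining the two and allowing a general nonlinearity, one arrives at the equation
\begin{equation}\label{eq}
u_t+Au+g'(u)u_x=f(t,x,y),\qquad A=-\partial_x^5+\partial_x^3+\partial_x\partial_y^2+b\partial_x,
\end{equation}
where $b\in\mathbb R$. We normalize $g$ by $g(0)=0$.

For $g'(u)=u$, regular solutions on a half-strip with exponential weights were constructed by Larkin \cite{L14}. Weak solutions in weighted spaces were studied in \cite{SF} for the Kawahara equation and in \cite{F18} for the ZK equation. The theory of weak solutions to \eqref{eq} is due to Faminskii \cite{F22}. Our purpose is to give a simpler proof of its main theorem, \cite[Theorem~1.1]{F22}. The further results of \cite{F22} on strong solutions and large-time decay are not considered here.

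Fix $L,T>0$ and put $\Sigma_+=\mathbb R_+\times(0,L)$, $\Pi_T^+=(0,T)\times\Sigma_+$. Equation \eqref{eq} is posed in $\Pi_T^+$ with
\begin{equation}\label{ic}
u|_{t=0}=u_0,\qquad u|_{x=0}=u_x|_{x=0}=0,
\end{equation}
and with any one of the lateral conditions
\begin{equation}\label{bc}
\begin{aligned}
&a)\ \ u|_{y=0}=u|_{y=L}=0, &\qquad &b)\ \ u_y|_{y=0}=u_y|_{y=L}=0,\\
&c)\ \ u|_{y=0}=u_y|_{y=L}=0, &&d)\ \ u|_{y=0}=u|_{y=L},\ \ u_y|_{y=0}=u_y|_{y=L}.
\end{aligned}
\end{equation}

A smooth positive function $\psi$ on $[0,+\infty)$ is an \emph{admissible weight} if $|\psi^{(j)}|\le c(j)\psi$ for all $j$. Double integrals without limits are taken over $\Sigma_+$. For a weight $\sigma(x)$ we write
$$
(v,w)_\sigma=\iint vw\sigma\,dxdy,\quad \|v\|_\sigma^2=(v,v)_\sigma,\quad
[v]_\sigma^2=\iint(v_{xx}^2+v_y^2+v^2)\sigma\,dxdy,
$$
and omit the subscript if $\sigma\equiv1$. Let $L_{2,+}^\sigma$ be the space with the norm $\|\cdot\|_\sigma$. Let $\widetilde H_+^{1,\sigma}$ consist of the functions with $[v]_\sigma<\infty$ that satisfy those conditions in \eqref{bc} which contain no derivative. By \eqref{i1} below, this is the space so denoted in \cite{F22}. Solutions are sought in
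$$
X_w^\psi(\Pi_T^+)=C_w([0,T];L_{2,+}^\psi)\cap L_2(0,T;\widetilde H_+^{1,\psi'}),
$$
where $C_w$ denotes weak continuity. Put also
$$
\lambda^+(u;T)=\sup_{x_0\ge0}\int_0^T\!\!\int_{x_0}^{x_0+1}\!\!\int_0^L u^2\,dydxdt.
$$

A \emph{test function} is a function $\phi\in C^\infty(\overline{\Pi_T^+})$ with the following properties: $\phi$ and all its derivatives decay faster than any power of $x$; every $\partial_y^{2j}\phi$ satisfies \eqref{bc}; $\phi|_{t=T}=0$; and $\phi=\phi_x=\phi_{xx}=0$ at $x=0$.

\begin{definition}\label{D}
A function $u\in L_2(\Pi_T^+)$ is a weak solution to problem \eqref{eq}--\eqref{bc} if, for every test function $\phi$, we have $g(u)\phi_x\in L_1(\Pi_T^+)$ and
\begin{equation}\label{weak}
\int_0^T\bigl[(u,\phi_t+A\phi)+(g(u),\phi_x)+(f,\phi)\bigr]dt+(u_0,\phi|_{t=0})=0.
\end{equation}
\end{definition}

\begin{theorem}[global existence and uniqueness of weak solutions]\label{T}
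Suppose that $\psi$ and $\psi'$ are admissible weights, $u_0\in L_{2,+}^\psi$, $f\in L_1(0,T;L_{2,+}^\psi)$, $g\in C^1(\mathbb R)$, and that for some $p\in[0,8/3)$
\begin{equation}\label{growth}
|g'(u)|\le c|u|^p\qquad\forall u\in\mathbb R.
\end{equation}
Then problem \eqref{eq}--\eqref{bc} has a weak solution $u\in X_w^\psi(\Pi_T^+)$ with $\lambda^+(u_{xx};T)+\lambda^+(u_y;T)<\infty$. If $p\le2$ and
\begin{equation}\label{uw}
(\psi'(x))^{2+3p}\psi^{p-2}(x)\ge c_0>0\qquad\forall x\ge0,
\end{equation}
then there is no other weak solution in $X_w^\psi(\Pi_T^+)$.
\end{theorem}

\begin{remark}
For $p>1$ the statement in \cite{F22} also requires $\psi\le c(1+x)^n\psi'$ for some $n$. We do not need this assumption.
\end{remark}

\begin{remark}
The proof in \cite{F22} rests on a linear theory. Smooth, exponentially decaying solutions are built by the Fourier and Galerkin methods, with the help of inequalities in negative Sobolev norms. The construction is repeated for the adjoint problem to get linear uniqueness, and the energy identity is then reached by closure. Two observations make all of this unnecessary.

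First, the conditions on test functions at $x=0$ are exactly those of $H_0^3$. So we add the viscosity $-\varepsilon\partial_x^6u$ and work in $H_0^3$ on a bounded interval. There the equation can be multiplied by $u$ times any weight, and no boundary terms arise. Second, after averaging in $t$, each transverse Fourier mode of a weak solution solves an ordinary differential equation in $x$. It is therefore regular enough for the same multiplication, and this gives uniqueness.
\end{remark}

\begin{remark}
The individual devices are known. The weighted multiplier goes back to Kato \cite{Kato} and Kruzhkov and Faminskii \cite{KF}. Parabolic regularization was used for KdV in \cite{Tem} and for ZK in \cite{ST,STW,F13}. The compactness argument is Hopf's \cite{Hopf}. Steklov averages in time are standard for parabolic equations \cite{LSU}; averaging in $x$ gives an energy identity for ZK on the whole strip in \cite{F13}. The inequalities of Lemma~\ref{L1}, their localization to unit cells, and the way they control the nonlinear term come from \cite{F22}. There they are deduced from the anisotropic embedding theorems of \cite{BIN}; we prove them directly. No result of \cite{F22} is used below.
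\end{remark}

Section~\ref{S2} contains three lemmas. Existence is proved in Section~\ref{S3}, and uniqueness, together with continuous dependence, in Section~\ref{S4}.

\section{Preliminaries}\label{S2}

Let $e_l(y)$, $l\ge1$, be the trigonometric orthonormal basis of $L_2(0,L)$ such that $-e_l''=\lambda_le_l$, $\lambda_1\le\lambda_2\le\dots$, and $e_l$ satisfies \eqref{bc}. Let $P_n$ be the projection onto $e_1,\dots,e_n$. It acts only in $y$, so it is an orthogonal projection in every $L_{2,+}^\sigma$ and tends strongly to the identity there.

Denote by $W_K$ the class of smooth positive functions $\rho$ on $[0,+\infty)$ with
$$
0<\rho'\le K\rho,\qquad |\rho''|+|\rho'''|\le K\rho'.
$$
We fix $K\ge6$ so that $\psi\in W_K$. Then $W_K$ also contains all the functions $\rho_k(x)=2+\tanh(x-k)$. Unless indicated otherwise, constants $c$ in Sections~\ref{S2} and~\ref{S3} depend only on $K$, $L$, $b$ and $g$. Put $Q_k=(k,k+1)\times(0,L)$ for $k=0,1,\dots$

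\begin{lemma}\label{L1}
Let $\sigma,\omega$ be positive weights with $|\sigma'|\le K\sigma$, $|\omega'|\le K\omega$, and let $p\in[0,8/3)$, $\delta>0$. Whenever the norms on the right are finite,
\begin{gather}
\iint(v_x^2+v^2)(\sigma\omega)^{1/2}\,dxdy\le c\,[v]_\sigma\|v\|_\omega,\label{i1}\\
|v|\,\sigma^{3/8}\omega^{1/8}\le c\,[v]_\sigma^{3/4}\|v\|_\omega^{1/4}\quad\text{a.e. in }\Sigma_+,\label{i2}\\
\iint|v|^{p+2}\sigma\,dxdy\le\delta[v]_\sigma^2+c(\delta)\|v\|^{8p/(8-3p)}\|v\|_\sigma^2.\label{i3}
\end{gather}
\end{lemma}

\begin{proof}
For a function $z$ on a unit interval $I$ and $\mu\ge1$,
\begin{equation}\label{1d}
\mu^2\|z'\|_{L_2(I)}^2+\mu^3\sup_I z^2\le c\bigl(\|z''\|_{L_2(I)}^2+\mu^4\|z\|_{L_2(I)}^2\bigr).
\end{equation}
For $\mu=1$ this is the one-dimensional Sobolev inequality. The general case follows by rescaling it to $\lceil\mu\rceil$ equal subintervals.

Let $\|v\|_Q$ and $[v]_Q$ be the unweighted norms over a cell $Q=Q_k$ on which $v\not\equiv0$, and let $\kappa=[v]_Q/\|v\|_Q\ge1$. Taking $\mu^2=\kappa$ in \eqref{1d} and integrating in $y$, we get
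\begin{equation}\label{c1}
\|v_x\|_Q^2+\|v\|_Q^2\le c\,[v]_Q\|v\|_Q.
\end{equation}
Next, write $v=\sum_{j\ge0}z_j(x)\cos(\pi jy/L)$ and apply \eqref{1d} to $z_j$ with $\mu_j^4=j^2+\kappa^2$. By Parseval's identity, $\sum\mu_j^3\sup z_j^2\le c[v]_Q^2$. Since $\sum\mu_j^{-3}\le c\kappa^{-1/2}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{c2}
\|v\|_{L_\infty(Q)}\le\sum_j\sup|z_j|\le c\kappa^{-1/4}[v]_Q=c\,[v]_Q^{3/4}\|v\|_Q^{1/4}.
\end{equation}
As $3p/4<2$, Young's inequality now yields
\begin{equation}\label{c3}
\iint_Q|v|^{p+2}dxdy\le c\,[v]_Q^{3p/4}\|v\|_Q^{2+p/4}\le\delta[v]_Q^2+c(\delta)\|v\|_Q^{8p/(8-3p)}\|v\|_Q^2.
\end{equation}
On a cell each weight varies by at most the factor $e^K$. Hence \eqref{c2} gives \eqref{i2}. Multiplying \eqref{c1} by $(\sigma\omega)^{1/2}(k)$ and \eqref{c3} by $\sigma(k)$, and summing over $k$, we obtain \eqref{i1} (by Cauchy--Schwarz) and \eqref{i3}.
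\end{proof}

With the operator $A$ we associate the form
$$
a(v,\varphi)=\iint\bigl(-v_{xxx}\varphi_{xx}-v_{xx}\varphi_x-v_{xy}\varphi_y+bv_x\varphi\bigr)\,dxdy.
$$

\begin{lemma}\label{L2}
Let $\rho\in W_K$. Suppose that $v=P_nv$ for some $n$, that $\partial_x^jv\in L_{2,+}^\rho$ for $j\le3$, and that $v=v_x=0$ at $x=0$. Then, with $c$ independent of $n$,
\begin{equation}\label{gard}
2a(v,\rho v)\ge\tfrac12[v]_{\rho'}^2-c\|v\|_\rho^2.
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts in $x$ gives
\begin{multline}\label{id}
2a(v,\rho v)=\rho(0)\int_0^Lv_{xx}^2|_{x=0}\,dy+\iint(5v_{xx}^2+v_x^2+v_y^2-bv^2)\rho'\,dxdy\\
+\iint v_{xx}\bigl(6v_x\rho''+2v\rho'''-2v\rho'\bigr)\,dxdy.
\end{multline}
There are no terms at infinity, since the products involved are integrable together with their $x$-derivatives. By \eqref{i1} with $\sigma=\omega=\rho'$, the modulus of the last integral is at most
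$c[v]_{\rho'}^{3/2}\|v\|_{\rho'}^{1/2}\le\frac12[v]_{\rho'}^2+c\|v\|_{\rho'}^2$. It remains to use $\rho'\le K\rho$.
\end{proof}

The next lemma is needed only for uniqueness.

\begin{lemma}\label{L3}
Let $w_0\in L_{2,+}^\psi$ and $F\in L_1(0,T;L_{2,+}^\psi)$. Let $w\in X_w^\psi(\Pi_T^+)$ be a weak solution to problem \eqref{eq}--\eqref{bc} with $g\equiv0$ and data $w_0$, $F$. Then $w|_{x=0}=0$ for a.e.\ $t$, and for all $t\in(0,T]$
\begin{equation}\label{energy}
\|w(t)\|_\psi^2+\frac12\int_0^t[w]_{\psi'}^2\,d\tau\le\|w_0\|_\psi^2+\int_0^t\bigl(c\|w\|_\psi^2+2(F,w)_\psi\bigr)d\tau.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=\chi(x)e_l(y)$, where $\chi\in C_0^\infty[0,+\infty)$ and $\chi(0)=\chi'(0)=\chi''(0)=0$. Test functions of the form $\theta(t)\varphi$ and the weak continuity of $w$ give
\begin{equation}\label{int}
(w(t),\varphi)=(w_0,\varphi)+\int_0^t\bigl[(w,A\varphi)+(F,\varphi)\bigr]d\tau,\qquad 0\le t\le T.
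\end{equation}
In particular, $w(0)=w_0$. Extend $w$ and $F$ by zero to $t<0$ and put
$$
v_n(t)=n\int_{t-1/n}^tP_nw\,d\tau,\quad F_n(t)=n\int_{t-1/n}^tP_nF\,d\tau,\quad r_n(t)=n\mathbf 1_{\{t<1/n\}}P_nw_0.
$$
The map $v_n:[0,T]\to L_{2,+}^\psi$ is Lipschitz, $v_n(0)=0$, and $v_{nt}=nP_n\bigl(w(t)-w(t-1/n)\bigr)$ for a.e.\ $t$. So \eqref{int} implies that for a.e.\ $t$ and all such $\varphi$
\begin{equation}\label{avg}
(v_n,A\varphi)=-(q,\varphi),\qquad q=F_n+r_n-v_{nt}\in L_{2,+}^\psi.
\end{equation}

Fix such a $t$, and let $z(x)$ and $h(x)$ be the coefficients of $e_l$ in $v_n$ and $q$. By \eqref{avg},
\begin{equation}\label{ode}
-z^{(5)}+z'''+(b-\lambda_l)z'=h
\end{equation}
in the sense of distributions on $\mathbb R_+$. On $I=(k,k+1)$ the function $z$ is the sum of the solution with zero Cauchy data at $x=k$ and an element of the five-dimensional kernel, on which all norms are equivalent. Therefore
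$$
\|z\|_{H^5(I)}^2\le c(l)\bigl(\|z\|_{L_2(I)}^2+\|h\|_{L_2(I)}^2\bigr)
$$
uniformly in $k$. Multiplying by $\psi(k)$ and summing, we find that $\partial_x^jv_n\in L_{2,+}^\psi$ for $j\le5$ and $Av_n=q$. We may now integrate by parts in \eqref{avg}. What remains is $z(0)\chi^{(4)}(0)-z'(0)\chi'''(0)=0$. Since $\chi'''(0)$ and $\chi^{(4)}(0)$ are arbitrary, $v_n=v_{nx}=0$ at $x=0$.

Consequently $(q,v_n)_\psi=(Av_n,\psi v_n)=a(v_n,\psi v_n)$, and Lemma~\ref{L2} gives
\begin{equation}\label{en}
\|v_n(t)\|_\psi^2+\frac12\int_0^t[v_n]_{\psi'}^2\,d\tau\le\int_0^t\bigl(c\|v_n\|_\psi^2+2(F_n+r_n,v_n)_\psi\bigr)d\tau.
\end{equation}
Let $n\to\infty$. The functions $v_n$ are uniformly bounded in $L_{2,+}^\psi$, and $v_n(t)\rightharpoonup w(t)$ there for each $t>0$. Also $F_n\to F$ in $L_1(0,T;L_{2,+}^\psi)$. Hence $\int_0^t(F_n,v_n)_\psi d\tau\to\int_0^t(F,w)_\psi d\tau$. Jensen's inequality gives $\int_0^t\|v_n\|_\psi^2d\tau\le\int_0^t\|w\|_\psi^2d\tau$. By weak continuity at $t=0$,
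$$
2\int_0^t(r_n,v_n)_\psi\,d\tau=2n^2\int_0^{1/n}\!\!\int_0^\tau(P_nw_0,w(s))_\psi\,dsd\tau\to\|w_0\|_\psi^2.
$$
Thus the right side of \eqref{en} is bounded, and $v_n\rightharpoonup w$ in $L_2(0,T;\widetilde H_+^{1,\psi'})$. This convergence preserves the zero trace at $x=0$, and \eqref{energy} follows by lower semicontinuity.
\end{proof}

\section{Existence of solutions}\label{S3}

We use the theorem of J.-L.~Lions on linear parabolic equations \cite[Chapter~3]{LM}. Let $V\subset H\subset V'$ be separable Hilbert spaces with continuous dense embeddings, and let $B$ be a bounded coercive bilinear form on $V$. Then for $u^0\in H$ and $G\in L_2(0,T;V')$ there is a unique
$$
u\in L_2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];H)
$$
with $u(0)=u^0$ and $\langle u_t,\varphi\rangle+B(u,\varphi)=\langle G,\varphi\rangle$ for all $\varphi\in V$ and a.e.\ $t$. Functions smooth in $t$ are dense in this class.

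Let $V_n$ and $H_n$ be the spaces of sums $\sum_{l\le n}z_l(x)e_l(y)$ with $z_l\in H_0^3(0,n)$ and $z_l\in L_2(0,n)$ respectively, extended by zero to $x>n$. Put
$$
g_n(u)=g\bigl(\max(-n,\min(u,n))\bigr),\quad f_n(t)=\mathbf 1_{\{\|f(t)\|\le n\}}f(t),\quad u_{0n}=\mathbf 1_{\{x<n\}}P_nu_0.
$$
Each $g_n$ is Lipschitz, and $|g_n(u)|\le c|u|^{p+1}$ uniformly in $n$.

\begin{lemma}\label{L4}
There is $u=u_n\in L_2(0,T;V_n)\cap H^1(0,T;V_n')$ such that $u(0)=u_{0n}$ and, for a.e.\ $t$,
\begin{equation}\label{reg}
\langle u_t,\varphi\rangle+a(u,\varphi)+\tfrac1n(u_{xxx},\varphi_{xxx})=(g_n(u),\varphi_x)+(f_n,\varphi)\qquad\forall\varphi\in V_n.
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{id} with $\rho\equiv1$ shows that $a(v,v)=0$ on $V_n$. So the form $a(u,\varphi)+\frac1n(u_{xxx},\varphi_{xxx})$ is bounded and coercive on $V_n$. For $v\in C([0,T];H_n)$ let $\Lambda v$ be the solution given by Lions' theorem when $g_n(u)$ is replaced by $g_n(v)$. For $w=\Lambda v-\Lambda\widetilde v$ the Poincar\'e inequality gives
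$$
\frac d{dt}\|w\|^2+\frac2n\|w_{xxx}\|^2\le c(n)\|v-\widetilde v\|\,\|w_{xxx}\|,
$$
whence $\|w(t)\|^2\le c(n)\int_0^t\|v-\widetilde v\|^2d\tau$. Thus a power of $\Lambda$ is a contraction in $C([0,T];H_n)$, and $\Lambda$ has a fixed point.
\end{proof}

\begin{proof}[Proof of Existence Part of Theorem~\ref{T}]
\emph{Estimates.} Let $\rho$ be $1$, $\psi$ or one of the $\rho_k$. The norms of the data in $L_{2,+}^\rho$ are bounded uniformly over these choices, because $\psi\ge\psi(0)>0$ and $\rho_k\le3$. Below, $C$ may depend on the data, $\psi$ and $T$, but not on $n$ or $k$.

Multiplication by $\rho$ is bounded in $V_n$, so we can take $\varphi=2\rho u$ in \eqref{reg}, where $u=u_n$. By the density of functions smooth in $t$, we have $2\langle u_t,\rho u\rangle=\frac d{dt}\|u\|_\rho^2$. With $g_n^*(u)=\int_0^ug_n(s)\,ds$ we obtain
\begin{multline}\label{main}
\frac d{dt}\|u\|_\rho^2+2a(u,\rho u)+\frac2n\bigl(u_{xxx},(\rho u)_{xxx}\bigr)\\
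=2\iint\bigl(ug_n(u)-g_n^*(u)\bigr)\rho'\,dxdy+2(f_n,u)_\rho.
\end{multline}
For $\rho\equiv1$ this gives $\frac d{dt}\|u\|^2\le2\|f\|\,\|u\|$, so $\|u(t)\|\le C$.

Now let $\rho=\psi$ or $\rho=\rho_k$. By \eqref{i3} and the bound just proved, the nonlinear term in \eqref{main} is at most
$$
c\iint|u|^{p+2}\rho'\,dxdy\le\tfrac18[u]_{\rho'}^2+C\|u\|_\rho^2.
$$
For the viscous term write $(\rho u)_{xxx}=\rho u_{xxx}+r$, where $|r|\le c\rho'(|u_{xx}|+|u_x|+|u|)$. Then \eqref{i1} gives
$$
\bigl(u_{xxx},(\rho u)_{xxx}\bigr)\ge-\iint\frac{r^2}{4\rho}\,dxdy\ge-c[u]_{\rho'}^2.
$$
Together with Lemma~\ref{L2} this shows that, for $n\ge n_0$ with $n_0$ independent of $\rho$,
$$
\frac d{dt}\|u\|_\rho^2+\frac14[u]_{\rho'}^2\le C\|u\|_\rho^2+\|f\|_\rho\bigl(1+\|u\|_\rho^2\bigr).
$$
By Gronwall's lemma,
\begin{equation}\label{ap}
\sup_{t\in[0,T]}\|u_n(t)\|_\rho^2+\int_0^T[u_n]_{\rho'}^2\,dt\le C.
\end{equation}
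On $Q_k$ we have $\rho_k'\ge\cosh^{-2}1$. So \eqref{ap} with $\rho=\rho_k$, \eqref{i1} and \eqref{i3} imply
\begin{equation}\label{loc}
\int_0^T\!\!\iint_{Q_k}\bigl(u_{nxx}^2+u_{nx}^2+u_{ny}^2+|u_n|^{p+2}\bigr)\,dxdydt\le C.
\end{equation}
In particular, $g_n(u_n)$ is bounded in $L_s((0,T)\times Q_k)$ uniformly in $n$ and $k$, where $s=(p+2)/(p+1)>1$.

\emph{Compactness.} Let $\phi\in C^1([0,T];V_n)$ be smooth. Since $u_n(t)\in V_n$ for a.e.\ $t$, all derivatives in \eqref{reg} can be moved onto $\phi$ without boundary terms:
\begin{equation}\label{wn}
\frac d{dt}(u_n,\phi)=\bigl(u_n,\phi_t+A\phi+\tfrac1n\partial_x^6\phi\bigr)+(g_n(u_n),\phi_x)+(f_n,\phi).
\end{equation}
Take $\phi=\chi(x)e_l(y)$ with $\chi\in C_0^\infty(\mathbb R_+)$, and let $n$ be large. The first two terms on the right are bounded in $L_s(0,T)$, and the third is dominated by $\|f(t)\|\,\|\phi\|$. Hence the functions $t\mapsto(u_n(t),\phi)$ are equicontinuous. Countably many such $\phi$ span a dense subspace of $L_2(\Sigma_+)$. By the Arzel\`a--Ascoli theorem and a diagonal argument, along a subsequence
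$$
u_n(t)\rightharpoonup u(t)\ \text{ in }L_2(\Sigma_+)\text{ for every }t,\qquad u\in C_w([0,T];L_2(\Sigma_+)).
$$
The bounds \eqref{ap}, \eqref{loc} and the lateral conditions defining $\widetilde H_+^{1,\psi'}$ are preserved under weak limits. Therefore $u\in X_w^\psi(\Pi_T^+)$ and $\lambda^+(u_{xx};T)+\lambda^+(u_y;T)<\infty$.

Given $k$ and $\delta>0$, let $R$ be a partial sum operator of the double cosine series on $Q_k$ such that $\|v-Rv\|_{L_2(Q_k)}\le\delta\|v\|_{H^1(Q_k)}$ for all $v$. As $R$ has finite rank, $R(u_n-u)\to0$ in $L_2((0,T)\times Q_k)$ by dominated convergence. By \eqref{loc}, the remainder has norm at most $C\delta$. Thus $u_n\to u$ in $L_2((0,T)\times Q_k)$ for each $k$, and a.e.\ along a further subsequence. Then $g_n(u_n)\to g(u)$ a.e., and the $L_s$ bound and Vitali's theorem give
\begin{equation}\label{gl}
g_n(u_n)\to g(u)\ \text{ in }L_1((0,T)\times Q_k),\qquad\|g(u)\|_{L_1((0,T)\times Q_k)}\le C.
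\end{equation}

\emph{Passage to the limit.} Let $\phi$ be a test function. By \eqref{gl} and the decay of $\phi_x$, we have $g(u)\phi_x\in L_1(\Pi_T^+)$. Fix a smooth $\eta$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,+\infty)$, and put $\phi^m=\eta(m-x)P_m\phi$. For $n\ge m$ this function is allowed in \eqref{wn}. Integrating in $t$ and letting $n\to\infty$, we obtain \eqref{weak} for $\phi^m$.

The lateral conditions on $\phi$ give $\lambda_l^j\int_0^L\phi e_l\,dy=\int_0^Le_l(-\partial_y^2)^j\phi\,dy$ for all $j$, and likewise for the derivatives of $\phi$ in $t$ and $x$. So the Fourier coefficients decay faster than any power of $l$ and of $x$. It follows that $(1+x)^2\partial^\nu(\phi^m-\phi)\to0$ uniformly for every derivative $\partial^\nu$. In view of \eqref{gl} we can let $m\to\infty$, which proves \eqref{weak} for $\phi$.
\end{proof}

\section{Uniqueness and continuous dependence}\label{S4}

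The uniqueness part of Theorem~\ref{T} is contained in the following statement, which is also Theorem~4.1 of \cite{F22}. We use the norm
$$
\|u\|_X=\sup_{t\in[0,T]}\|u(t)\|_\psi+\Bigl(\int_0^T[u]_{\psi'}^2\,dt\Bigr)^{1/2}.
$$

\begin{theorem}\label{T4}
Let $\psi$ and $g$ be as in Theorem~\ref{T}, with $p\le2$ and \eqref{uw}. Let $u,\widetilde u\in X_w^\psi(\Pi_T^+)$ be weak solutions with data $u_0,\widetilde u_0\in L_{2,+}^\psi$ and $f,\widetilde f\in L_1(0,T;L_{2,+}^\psi)$, and let $\|u\|_X,\|\widetilde u\|_X\le M$. Then
$$
\|u-\widetilde u\|_X\le c(T,M)\bigl(\|u_0-\widetilde u_0\|_\psi+\|f-\widetilde f\|_{L_1(0,T;L_{2,+}^\psi)}\bigr).
$$
\end{theorem}

\begin{proof}
In this proof constants may depend on $T$, $M$ and $c_0$. Put
$$
m(t)=\bigl(1+[u]_{\psi'}+[\widetilde u]_{\psi'}\bigr)^{3p/4}.
$$
Since $p\le2$, we have $\|m\|_{L_{4/3}(0,T)}\le c$. By \eqref{i2} with $\sigma=\psi'$, $\omega=\psi$, and by \eqref{uw},
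\begin{equation}\label{pw}
|u|^p+|\widetilde u|^p\le c\,m(t)(\psi')^{-3p/8}\psi^{-p/8}\le c\,m(t)(\psi'/\psi)^{1/4}.
\end{equation}
Then \eqref{i1} gives $\|g'(u)u_x\|_\psi\le c\,m(t)[u]_{\psi'}^{1/2}$, which is integrable in $t$. The same holds for $\widetilde u$. Hence Lemma~\ref{L3} applies to $w=u-\widetilde u$ with
$$
F=f-\widetilde f-G_x,\qquad G=g(u)-g(\widetilde u).
$$

By \eqref{growth} and \eqref{pw}, $|G|\le c\,m(t)(\psi'/\psi)^{1/4}|w|$. For a.e.\ $t$ we have $w|_{x=0}=0$, so we can integrate by parts and use \eqref{i1} once more:
\begin{multline*}
2|(G_x,w)_\psi|=2|(G,(\psi w)_x)|\le c\,m\iint|w|\psi^{1/2}\,(|w_x|+|w|)(\psi\psi')^{1/4}\,dxdy\\
\le c\,m\|w\|_\psi^{3/2}[w]_{\psi'}^{1/2}\le\tfrac14[w]_{\psi'}^2+c\,m^{4/3}\|w\|_\psi^2.
\end{multline*}
Since $m\ge1$, inequality \eqref{energy} becomes
\begin{multline*}
\|w(t)\|_\psi^2+\frac14\int_0^t[w]_{\psi'}^2\,d\tau\le\|u_0-\widetilde u_0\|_\psi^2+2\|f-\widetilde f\|_{L_1(0,T;L_{2,+}^\psi)}\|w\|_X\\
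+c\int_0^tm^{4/3}\|w\|_\psi^2\,d\tau.
\end{multline*}
By Gronwall's lemma, $\|w\|_X^2$ is at most a constant times the first two terms on the right. The assertion follows by Young's inequality.
\end{proof}

\end{document}
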